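\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Cut and choose for several cakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Keywords: fair division, envy-free, multi-cake division, Brouwer fixed point theorem}

\begin{abstract}
Cloutier, Nyman, and Su proved that three cakes can be cut into four pieces each so that two players with linked preferences have disjoint favorite selections of one piece from each cake. We prove this with one application of Brouwer's theorem and one inner product. The same argument works for $m$ cakes cut into $k_1,\dots,k_m$ pieces whenever $1/k_1+\dots+1/k_m<1$, and one player can do the cutting without knowing the other's preferences. In particular, $m+1$ pieces per cake are always enough. A separate example shows that $m$ pieces per cake are not.
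\end{abstract}

\maketitle

\section{Introduction}

The oldest method for sharing a cake between two people is for one to cut and the other to choose. Alice makes two pieces that she likes equally, Bob takes his favorite, and neither envies the other. The study of such questions for more players goes back to Steinhaus \cite{steinhaus}, and Stromquist \cite{stromquist} and Woodall \cite{woodall} showed that one cake always has an envy-free division into intervals.

Now suppose that Alice and Bob share several cakes, and that each is to receive a \emph{piece selection}, consisting of one piece from every cake. Their preferences may be linked across the cakes. For instance, if the cakes are two days of time in a laboratory, Alice may want a late slot on Monday only if she can also have an early slot on Tuesday. We look for a division with \emph{disjoint envy-free piece selections}: each player gets a favorite among all the selections available in that division, and no piece goes to both players. Some pieces may be left over. How many pieces must we cut?

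Cloutier, Nyman, and Su \cite{cns} introduced this problem. Their main theorem is that four or more pieces per cake suffice for three cakes. They also showed that two cakes may be cut into two and three pieces. Their proof for three cakes labels a triangulation of a $9$-dimensional polytope twice and applies the polytopal Sperner lemma \cite{dps}. It then analyzes, case by case, how ten weighted points can lie in a $4\times4\times4$ grid, and ends by passing to a limit.

Lebert, Meunier, and Carbonneaux \cite{lmc} combined the polytopal Sperner lemma with fractional matchings in hypergraphs to treat $m$ cakes; their bound of $m(m-1)+1$ pieces is seven when $m=3$. Results for more players appear in \cite{nsz,mz} and in the work of Aharoni, Berger, Briggs, Segal-Halevi, and Zerbib \cite{abbsz}, which uses a topological version of Hall's theorem. These arguments all have two stages: a theorem of Sperner or KKM type produces a weighted family of selections, and a matching argument finds disjoint selections within it.

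Here we return to cut and choose. We show that Alice can cut the cakes so that, whichever nonempty pieces Bob takes, one of her favorite selections is still untouched. The key point is a count. If three cakes have four pieces each, then a uniformly random selection shares on average only $3/4$ of a piece with any fixed selection, while two conflicting selections share at least one. A single explicit map turns this count into a proof, with no triangulation, case analysis, matching theorem, or limit. The whole argument is the proof of Theorem~\ref{main} together with the notation of Section~\ref{polytope}.

Several ingredients come from earlier work. The polytope of divisions and the special role of its center are from \cite{cns}. Using distance functions to pass from closed sets to a continuous map is the standard way to derive the KKM theorem from Brouwer's. Inner products of incidence vectors are used for cross-intersecting hypergraphs in \cite{looms}. For one cake, the fact that one player's preferences may be kept secret is due to Woodall \cite{woodall}; see also Asada et al.\ \cite{asada}. Our argument gives the bound of $m+1$ pieces for $m$ cakes that was asked for in \cite{cns}. That bound can also be reached through the balanced hypergraphs of \cite{abbsz}, so our claim is to the short proof rather than to the bound.

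\section{The Polytope of Divisions and Brouwer's Theorem}
\label{polytope}

The only result that we use without proof is the following \cite{brouwer}.

\begin{thm}[Brouwer]
Every continuous map from a nonempty compact convex subset of $\R^n$ to itself has a fixed point.
\end{thm}

Take $m$ cakes of length $1$, and cut cake $i$ into $k_i$ pieces, some of which may be empty. Write $x_{ij}$ for the length of piece $j$ of cake $i$. The \emph{polytope of divisions} is the compact convex set
\[
P=\Bigl\{x=(x_{ij}) : x_{ij}\ge 0,\ \ \sum_{j=1}^{k_i}x_{ij}=1 \text{ for each } i\Bigr\}.
\]
Its center $Q$ has coordinates $Q_{ij}=1/k_i$.

A piece selection is a tuple $s=(s_1,\dots,s_m)$ with $s_i\in\{1,\dots,k_i\}$. Two selections $s$ and $t$ are \emph{disjoint} if $s_i\ne t_i$ for all $i$. Let $e_s\in P$ be the point with coordinate $1$ at each of the pieces in $s$ and $0$ elsewhere. For the standard inner product,
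\begin{equation}\label{inner}
\langle e_s,e_t\rangle=\#\{i:s_i=t_i\},
\qquad
\langle Q,e_t\rangle=\frac1{k_1}+\dots+\frac1{k_m}.
\end{equation}

Given $x\in P$, pick one piece from each cake independently, with probability equal to its length. The probability of picking $s$ is
\[
\pi_s(x)=x_{1s_1}x_{2s_2}\cdots x_{ms_m},
\]
which is positive exactly when $s$ has no empty piece. Since piece $j$ of cake $i$ is picked with probability $x_{ij}$, we have
\begin{equation}\label{mean}
\sum_s\pi_s(x)=1,
\qquad
\sum_s\pi_s(x)\,e_s=x.
\end{equation}

\section{Preferences and the Cut-and-Choose Division}

In every division, each player \emph{prefers} at least one piece selection, meaning that the player regards no other selection as better. As in \cite{cns}, we assume:
\begin{enumerate}
\item \emph{Independence.} What one player prefers does not depend on what the other chooses.
\item \emph{Hunger.} No preferred selection includes an empty piece.
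\item \emph{Closedness.} For each player and each selection $t$, the divisions in which that player prefers $t$ form a closed subset of $P$.
\end{enumerate}

\begin{thm}\label{main}
Suppose that $\rho=1/k_1+\dots+1/k_m<1$. Then there is a division, depending only on Alice's preferences, with this property: for every selection $s$ with no empty piece, Alice prefers some selection disjoint from $s$. In particular, this division has disjoint envy-free piece selections for Alice and Bob.
\end{thm}

The idea is to move away from $e_s$, in the direction $Q-e_s$, whenever Alice has no answer to the selection $s$.

\begin{proof}
For each selection $s$, let $C_s$ be the set of divisions in which Alice prefers some selection disjoint from $s$. It is a finite union of closed sets, so it is closed. Put $d_s(x)=\min\{1,\dist(x,C_s)\}$, with $d_s=1$ if $C_s$ is empty. Then $d_s\colon P\to[0,1]$ is continuous and vanishes exactly on $C_s$. Define
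\[
g(x)=\sum_s\pi_s(x)\Bigl[\bigl(1-d_s(x)\bigr)e_s+d_s(x)\,Q\Bigr].
\]
This is a convex combination of points of $P$, so $g$ maps $P$ continuously to itself. By Brouwer's theorem it has a fixed point $x$, and by \eqref{mean},
\[
0=g(x)-x=\sum_s\pi_s(x)\,d_s(x)\,(Q-e_s).
\]
Let $t$ be any selection that Alice prefers at $x$. Taking the inner product with $e_t$ and using \eqref{inner}, we get
\[
0=\sum_s\pi_s(x)\,d_s(x)\,\bigl(\rho-\langle e_s,e_t\rangle\bigr).
\]
If $d_s(x)>0$, then $x\notin C_s$, so $s$ is not disjoint from $t$, and hence $\langle e_s,e_t\rangle\ge1>\rho$. Thus every term with $\pi_s(x)d_s(x)>0$ is negative, and all other terms are zero. It follows that $\pi_s(x)d_s(x)=0$ for every $s$. If $s$ has no empty piece, then $\pi_s(x)>0$, so $d_s(x)=0$ and $x\in C_s$, as required.

Finally, let Bob take a selection $s$ that he prefers at $x$. It has no empty piece because he is hungry, so Alice prefers a selection disjoint from it.
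\end{proof}

Notice that the proof uses closedness only for Alice and hunger only for Bob.

\section{Divisions of Two, Three, or More Cakes}

\subsection{Enough pieces}

The positive two-player results of \cite{cns} are now a matter of adding fractions. Part (b) below is the main theorem of that paper.

\begin{thm}\label{cases}
For two players, a division with disjoint envy-free piece selections exists in each of the following cases:
\begin{enumerate}
\item[(a)] two cakes, one cut into $2$ or more pieces and the other into $3$ or more;
\item[(b)] three cakes, each cut into $4$ or more pieces;
\item[(c)] $m$ cakes, each cut into $m+1$ or more pieces.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{main}, with $\rho\le 5/6$, $\rho\le 3/4$, and $\rho\le m/(m+1)$, respectively.
\end{proof}

\subsection{Too few pieces}

This subsection is not needed for the results above; it shows that Theorem~\ref{cases}(c) is sharp. In \cite{cns} it is shown that $m$ pieces per cake can fail for $m=2$ and $m=3$. The authors state that the same holds for $m=4$, and ask about larger $m$. We borrow their idea of letting Alice favor pieces in matching positions while Bob favors variety, and express it through continuous utilities.

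\begin{thm}\label{sharp}
Let $k\le m$. There are preferences for two players such that no division of $m$ cakes into $k$ pieces each has disjoint envy-free piece selections.
\end{thm}

\begin{proof}
Say that piece $j$ of any cake has \emph{type} $j$. For a selection $s$, let $p(s)$ be the number of pairs $i<i'$ with $s_i=s_{i'}$, and let $n(s)$ be the number of different types in $s$. In the division $x$, Alice and Bob prefer the selections that maximize, respectively,
\[
2^{p(s)}\,\pi_s(x)
\qquad\text{and}\qquad
2^{m\,n(s)}\,\pi_s(x).
\]
These utilities are continuous in $x$, and in each division their maxima over $s$ are positive. So the preferences are closed and the players are hungry.

Suppose that at $x$ Alice prefers $s$, Bob prefers $t$, and these are disjoint. Let $a_j$ be the number of Alice's pieces of type $j$. Replacing $s_i$ by $t_i$ changes $p(s)$ by $a_{t_i}-(a_{s_i}-1)$. Alice does not gain from this change, so
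\begin{equation}\label{swap}
x_{is_i}/x_{it_i}\ \ge\ 2^{\,1+a_{t_i}-a_{s_i}}\qquad\text{for every } i.
\end{equation}

Form a directed graph on the $k$ types, with one arrow from $s_i$ to $t_i$ for each cake $i$. The in-degree of a type is the number of Bob's pieces of that type. Consider a directed path or cycle from $u$ to $v$ with $\ell\ge1$ arrows, and let Bob switch from $t_i$ to $s_i$ in the corresponding cakes. The net effect on his types is to exchange one $v$ for one $u$. Multiplying the inequalities \eqref{swap} along the arrows, we see that the product of the lengths of his pieces is multiplied by at least $2^{\ell+a_v-a_u}$.

Along a cycle, such a switch leaves $n(t)$ unchanged and at least doubles Bob's utility. So the graph has no directed cycle, and some type has in-degree $0$. As there are $m\ge k$ arrows, some type $v$ has in-degree at least $2$. Follow arrows backward from $v$ until reaching a type $u$ of in-degree $0$. Switching along this path increases $n(t)$ by one, and so multiplies Bob's utility by at least $2^{m+\ell+a_v-a_u}$. This factor is at least $2$ because $a_u\le m$, contradicting the choice of $t$.
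\end{proof}

\section{Discussion and Open Questions}

When $m$ cakes are cut into $k$ pieces each, Theorems~\ref{cases} and~\ref{sharp} show that two players are guaranteed disjoint envy-free piece selections if and only if $k\ge m+1$. At that threshold it costs nothing extra to keep one player's preferences secret.

It was also asked in \cite{cns} whether some of the cakes can be cut into fewer pieces. By Theorem~\ref{main} they can. It is enough to cut one cake into $m+1$ pieces and all the others into $m$. For three cakes, each of the triples $(3,3,4)$, $(2,4,5)$, and $(2,3,7)$ works. We do not claim that $\rho<1$ is necessary when the $k_i$ are unequal. Exactly which tuples $(k_1,\dots,k_m)$ guarantee a solution?

Finally, our proof relies on there being only one player left to satisfy after Bob has chosen. Is there an equally direct fixed point argument for three or more players, and how many pieces does it need?

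\end{document}
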